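\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dom}{\mathrm{dom}}

\title{Decision problem for lattices of $\alpha$-r.e.\ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every admissible ordinal $\alpha$ the first-order theory of the lattice of $\alpha$-recursively enumerable sets is undecidable.
\end{abstract}

\section{Introduction}

A subset of an admissible ordinal $\alpha$ is $\alpha$-recursively enumerable ($\alpha$-r.e.) iff it is $\Sigma_1$-definable over $L_\alpha$ with parameters. These sets form a distributive lattice $\E(\alpha)$ under inclusion, and $\E(\omega)$ is the classical lattice of r.e.\ sets. The theory of $\E(\alpha)$ depends on $\alpha$. For example, maximal sets exist when $\alpha=\omega$, while M.~Lerman and S.~Simpson \cite{LS} showed that there are none when $\alpha\geq\aleph_1^L$.

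Large ordinals have another resource, namely the closure points of $\Sigma_1$-Skolem hulls. Put $C=\{\xi<\alpha: L_\xi\prec_{\Sigma_1}L_\alpha\}$.

\begin{proposition}\label{prp:stable}
Let $\alpha$ be an uncountable regular cardinal of $L$.
\begin{enumerate}
\item $C$ is club in $\alpha$, and $\alpha\setminus C$ is $\alpha$-r.e.
\item For each $\alpha$-r.e.\ set $B$ there is an $\alpha$-recursive function $F$ such that $F(\xi)=B\cap\xi$ for all sufficiently large $\xi\in C$.
\end{enumerate}
\end{proposition}
\bprf
\ref{prp:stable}.1. The first assertion follows from the L\"owenheim--Skolem theorem in $L$. Also $\xi\notin C$ iff some $\Sigma_1$-sentence with parameters in $L_\xi$ holds in $L_\alpha$ and fails in $L_\xi$.

\noindent
\ref{prp:stable}.2. Evaluate the definition of $B$ in $L_\xi$.
\eprf

Thus a point of $C$ can decide r.e.\ questions about its predecessors, although it has to wait for the answers about itself. We construct such points for every admissible ordinal, and use them to code finite graphs in $\E(\alpha)$.

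A \emph{graph} is a nonempty set with an irreflexive symmetric relation. An $\alpha$-r.e.\ set is \emph{small} if all of its $\alpha$-r.e.\ subsets are $\alpha$-recursive. Finite sets are small, for instance.

\begin{theorem}\label{th:main}
There is a recursive map $\sigma\mapsto\sigma^*$ from sentences about graphs to sentences about lattices such that the following hold for every admissible ordinal $\alpha$.
\begin{enumerate}
\item If $\sigma$ is true in all graphs, then $\E(\alpha)\models\sigma^*$.
\item If $\sigma$ is false in some finite graph, then $\E(\alpha)\not\models\sigma^*$.
\item Both assertions remain true for the quotient of $\E(\alpha)$ by any ideal of small sets.
\end{enumerate}
Hence the first-order theories of $\E(\alpha)$ and of these quotients are undecidable.
\end{theorem}

The last assertion follows from I.~Lavrov's theorem \cite{Lavrov}: no recursive set contains all sentences true in all graphs and omits all sentences false in some finite graph. Taking $\alpha=\omega_1$ we see, e.g., that if all reals are constructible, then the lattice of boldface $\Sigma^1_2$ sets of reals has an undecidable theory.

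We turn to earlier work. For $\alpha=\omega$, A.~Lachlan \cite{Lachlan} decided the two-quantifier sentences. E.~Herrmann \cite{Herrmann} and L.~Harrington independently proved the full theory undecidable, and Harrington and A.~Nies \cite{HN} interpreted true arithmetic in it. Lerman \cite{Lerman} took up the decision problem for $\E(\alpha)$. He gave decision procedures for two-quantifier sentences for a class of ordinals including the regular cardinals of $L$. As far as we know, the problem for the full theory has remained open, in particular for $\alpha=\aleph_1^L$ and $\alpha=\aleph_\omega^L$. The corresponding problem for the $\alpha$-degrees was solved for all $\alpha$ by C.~T.~Chong and T.~Slaman \cite{CS}. We do not determine the exact degree of the theory of $\E(\alpha)$.

Closure points of Skolem hulls play a related role in T.~Arai's reduction \cite{Arai} of weak compactness to iterated Mahlo operations, which builds on R.~Jensen \cite{Jensen}. There a long recursion is controlled by Skolem hulls: a closure point has to meet only the conditions whose indices lie in its hull, and Mostowski collapsing makes the hull available at the point. We control a list of requirements on r.e.\ sets in a loosely similar way. The cut elimination of \cite{Arai} is not used.

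Several ideas are borrowed. S.~Shelah \cite{Shelah} defined a family of dense sets by means of nowhere dense sets avoiding one parameter, and Y.~Gurevich and Shelah \cite{GS} used forcing in such interpretations. Our rule of serving the first unmet requirement is modelled on the partially conservative sentences of D.~Guaspari \cite{Guaspari} and P.~Lindstr\"om \cite{Lindstrom}. For undecidability of related lattices of sentences see V.~Shavrukov \cite{Shavrukov}. Our points resemble Dekker's true stages, and Lemma \ref{lem:dense} is a relative of Friedberg's splitting theorem and Lachlan's major subset theorem.

The paper is arranged as follows. In section \ref{sect:points} we construct the points and an ideal of null sets of points. In section \ref{sect:algebra} this ideal is shown to be definable in the lattice. In section \ref{sect:requirements} finite families of dense sets are made definable with parameters. Theorem \ref{th:main} is derived in section \ref{sect:proof}.

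\section{Points for admissible ordinals}\label{sect:points}

In this section we find a substitute for the set $C$ of Proposition \ref{prp:stable}.

\emph{From now on $\alpha$ is a fixed admissible ordinal.} The words r.e., recursive and $\Sigma_2$ refer to $L_\alpha$, with parameters allowed. A set is \emph{$\alpha$-finite} if it belongs to $L_\alpha$. Through a recursive bijection we identify $\E(\alpha)$ with the lattice of r.e.\ subsets of $L_\alpha$. A value is \emph{computable from} some data if a partial recursive function yields it on all the data under consideration. A \emph{d.r.e.}\ set is a difference of two r.e.\ sets. By admissibility, r.e.\ and co-r.e.\ relations are closed under bounded quantifiers. Hence d.r.e.\ relations are closed under bounded universal quantifiers.

Let $\alpha^*$ be the least ordinal into which $L_\alpha$ is mapped by a recursive injection $a\mapsto\ulcorner a\urcorner$. Let $\rho$ be the least ordinal such that some $\Sigma_2$-function $f$ maps a subset of $\rho$ onto $L_\alpha$. Fix these two maps. Elements of $\dom(f)$ are called \emph{names}. We have $\omega\leq\rho\leq\alpha^*\leq\alpha$. The following facts are standard, cf.\ \cite{Jensen,Sacks}.

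\begin{proposition}\label{prp:proj}
\begin{enumerate}
\item Every r.e.\ subset of an ordinal $<\alpha^*$ is $\alpha$-finite. Every $\Sigma_2$-subset of an ordinal $<\rho$ is $\alpha$-finite.
\item Each of $\alpha^*$ and $\rho$ is either $\alpha$ or a cardinal of $L_\alpha$. Every $\alpha$-finite bounded subset of $\rho$ belongs to $L_\rho$.
\end{enumerate}
\end{proposition}

Tuples of a fixed length from $\rho$ are identified with ordinals $<\rho$ by iterated G\"odel pairing. A tuple is at least as large as each of its entries, and tuples with entries below a fixed $u<\rho$ are bounded in $\rho$.

For $\eta<\alpha^*$ let $k_\eta$ be the function that assigns its truth value to each $\Sigma_1$-sentence $\varphi$ with parameters such that $\ulcorner\varphi\urcorner<\eta$. This fragment of the $\Sigma_1$-diagram is our version of a collapsed Skolem hull. Let $\theta\leq\alpha^*$ be the least ordinal for which there is a total $\Sigma_2$-function $g:\theta\to\alpha^*$ with unbounded range, and fix $g$. By minimality, $\theta$ is a limit ordinal and each of its final segments has order type $\theta$.

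\begin{proposition}\label{prp:diagram}
\begin{enumerate}
\item Each $k_\eta$ is $\alpha$-finite, and $\{(\eta,k_\eta):\eta<\alpha^*\}$ is d.r.e.
\item Each $\Sigma_2$-set $R$ is the increasing union of $\alpha$-finite sets $R_\eta$ $(\eta<\alpha^*)$ such that $\langle R_{\eta'}:\eta'\leq\eta\rangle$ is computable from $(\eta,k_\eta)$.
\item Every $\Sigma_2$-function whose domain is an ordinal $<\theta$ is $\alpha$-finite.
\end{enumerate}
\end{proposition}
\bprf
\ref{prp:diagram}.1. The codes $<\eta$ of $\Sigma_1$-sentences, and of true ones, form r.e.\ subsets of $\eta$. So $k_\eta$ is $\alpha$-finite. That the sentences marked true by a function $k$ are true is an r.e.\ condition. That those marked false are false, and that the domain of $k$ is correct, is a co-r.e.\ condition.

\noindent
\ref{prp:diagram}.2. Write $a\in R\Leftrightarrow\exists z\,\lnot\varphi(a,z)$ with $\varphi\in\Sigma_1$. Put $a$ into $R_\eta$ if $k_\eta$ marks some $\varphi(a,z)$ as false.

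\noindent
\ref{prp:diagram}.3. For such a function $F$, the map sending $j\in\dom(F)$ to the least $\eta$ with $j\in\dom(F_\eta)$ is $\Sigma_2$. It is bounded in $\alpha^*$ by the choice of $\theta$. Hence $F=F_\eta$ for some $\eta$.
\eprf

For $i<\theta$ let $h(i)$ be the least $\eta$ such that $g_\eta$ is defined on all of $i+1$ and maps $i+1$ into $\eta$. It exists by the last proof. The function $h$ is nondecreasing and unbounded in $\alpha^*$. From $(\eta,k_\eta)$ one can decide whether $\eta=h(i)$, and if so compute $h\restriction(i+1)$.

Define an ordinal $\Theta$, and ordinals $\xi_\nu,\eta_\nu<\alpha^*$ for $\nu<\Theta$, by cases.
\begin{description}
\item[Case 1.] $\rho=\alpha^*$. Let $\Theta=\rho$ and $\xi_\nu=\eta_\nu=\nu$.
\item[Case 2.] $\rho<\alpha^*$ and $\rho\leq\theta$. Let $\Theta=\theta$, $\xi_\nu=\rho$ and $\eta_\nu=h(\nu)$.
\item[Case 3.] $\theta<\rho<\alpha^*$. Let $\Theta=\rho\cdot\theta$. For $\nu=\rho\cdot i+\xi$ with $\xi<\rho$, let $\xi_\nu=\xi$ and $\eta_\nu=h(i)$.
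\end{description}

Fix a recursive enumeration $\{a\}$ $(a\in L_\alpha)$ of the partial recursive functions from $L_\alpha$ to $2$.

\begin{definition}\label{df:points}
{\rm By recursion on $\nu<\Theta$ let
\begin{align*}
I_\nu&:=\dom(f_{\eta_\nu})\cap\xi_\nu,\\
x_\nu&:=(\nu,\eta_\nu,k_{\eta_\nu},\langle T_\mu:\mu<\nu\rangle),\\
T_\nu&:=\{(e,i)\in I_\nu\times 2:\{f(e)\}(x_\nu)=i\}.
\end{align*}
The $x_\nu$ are called \emph{points}. The set $P$ of points is ordered by the indices $\nu$. For $x=x_\nu$ we write $I_x,T_x$ for $I_\nu,T_\nu$.}
\end{definition}

\begin{lemma}\label{lem:points}
All $x_\nu$ and $T_\nu$ are $\alpha$-finite. The sets $P$ and $\{(x,T_x):x\in P\}$ are d.r.e. From a point $x$ one can compute $I_x$, $f\restriction I_x$ and $\langle (y,T_y):y<x\rangle$.
\end{lemma}
\bprf
If $x_\nu$ is $\alpha$-finite, then $T_\nu$ is an r.e.\ subset of $\xi_\nu\times2$, and so is $\alpha$-finite. The computability assertion follows from Proposition \ref{prp:diagram}.2 and the properties of $h$.

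These computations can be run on any quadruple $(\nu,\eta,k,\langle t_\mu:\mu<\nu\rangle)$ with $\nu<\Theta$, using default values where necessary. The quadruple is $x_\nu$ iff $k=k_\eta$, $\eta$ is the value of $\eta_\nu$ computed from $k$, and each $t_\mu$ is the set of convergent computations at the $\mu$-th quadruple computed from it. That the pairs in $t_\mu$ are correct is an r.e.\ condition, and that none is missing is a co-r.e.\ condition. Therefore the set of $\alpha$-finite points is d.r.e., and so is the graph of $x\mapsto T_x$ on it.

Suppose now that $x_\mu$ is $\alpha$-finite for all $\mu<\nu$. Then $\langle T_\mu:\mu<\nu\rangle$ is $\Sigma_2$, and we must show that it is $\alpha$-finite.

\noindent
{\bf Case 1}. It is coded by a $\Sigma_2$-subset of $\nu\times\nu\times 2$, where $\nu<\rho$. Proposition \ref{prp:proj}.1 applies.

\noindent
{\bf Case 2}. Proposition \ref{prp:diagram}.3 applies.

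\noindent
{\bf Case 3}. Let $\nu=\rho\cdot i+\xi$ with $\xi<\rho$. For $j<i$ put $S_j=\langle T_{\rho\cdot j+\zeta}:\zeta<\rho\rangle$. The proper initial segments of $S_j$ are $\alpha$-finite, and hence lie in $L_\rho$ by Proposition \ref{prp:proj}.2. They form a d.r.e.\ subset of $L_\rho$, with $x_{\rho\cdot j}$ as a parameter. Since $\rho<\alpha^*$, this subset is $\alpha$-finite. So $S_j$ is $\alpha$-finite. The map $j\mapsto S_j$ is $\Sigma_2$, because checking a candidate for $S_j$ against $x_{\rho\cdot j}$ requires a bounded universal quantifier over a d.r.e.\ condition. By Proposition \ref{prp:diagram}.3, $\langle S_j:j<i\rangle$ is $\alpha$-finite. The remaining $\xi$ terms are treated as in {\bf Case 1}.
\eprf

\subsection{Null sets}

\begin{definition}\label{df:null}
{\rm A set $A\subset P$ is \emph{null} if it meets some nonempty final segment of $P$ in a set of order type $<\rho$. Otherwise it is \emph{positive}. `Almost all' refers to null sets, and $A\leq A'$ means that $A\setminus A'$ is null.

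For $b<\rho$, $A$ is \emph{$b$-thin} if $\{y\in A:b\in I_y\}$ has order type $<b$. It is \emph{$b$-thin at $x$} if $b\in I_x$ and $\{y\in A:y<x\}$ is $b$-thin.}
\end{definition}

\begin{proposition}\label{prp:null}
\begin{enumerate}
\item The null sets form a proper ideal.
\item Each name belongs to $I_x$ for almost all $x$.
\item An r.e.\ set meets each proper initial segment of $P$ in an $\alpha$-finite set.
\item A set is null iff it is $b$-thin for some name $b$.
\end{enumerate}
\end{proposition}
\bprf
\ref{prp:null}.1. The ordinal $\rho$ is closed under natural sums. In each of the three cases, every nonempty final segment of $\Theta$ has order type $\geq\rho$.

\noindent
\ref{prp:null}.2. In {\bf Cases 1} and {\bf 2} a name $e$ belongs to all sufficiently late $I_x$. In {\bf Case 3} the exceptional points in a suitable final segment have order type at most $(e+1)\cdot\theta<\rho$.

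\noindent
\ref{prp:null}.3. The segment is $\alpha$-finite, and has cardinality $<\alpha^*$ in $L_\alpha$.

\noindent
\ref{prp:null}.4. A $b$-thin set is null by \ref{prp:null}.2. Conversely let $\{x\in A:x\geq y\}$ have order type $\beta<\rho$. It suffices to find a name $b>\beta$ outside $\bigcup_{z<y}I_z$. The set $S=\bigcup_{z<y}f[I_z]$ is $\alpha$-finite. If there were no such $b$, then $f[\beta+1]$ would include $L_\alpha\setminus S$, and hence all pairs $(S,a)$ with $a\in L_\alpha$. This contradicts the minimality of $\rho$.
\eprf

\section{An algebra for r.e.\ sets of points}\label{sect:algebra}

In this section null sets are characterized in terms of the lattice, and relatively recursive sets are supplied with codes.

A subset of $P$ is \emph{open} if it is the intersection of $P$ with an r.e.\ set. It is \emph{closed} if its complement in $P$ is open. We write $e(x)=i$ for $(e,i)\in T_x$, and say that $e$ is \emph{undefined} at $x$ if neither $e(x)=0$ nor $e(x)=1$. On points, $e(x)=i$ is an r.e.\ condition. Every open set $B$ has a name $e$, in the sense that $e(x)=1\Leftrightarrow x\in B$ whenever $e\in I_x$.

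A family $\{A_w\}_{w<\rho}$ of subsets of $P$, or a single subset, is \emph{local} if the truth value of $x\in A_w$ is computable from $(w,x,T_x)$. By Lemma \ref{lem:points}, $\{y\in A_w:y<x\}$ is then computable from $(w,x)$ alone. In particular one can decide from $(w,b,x)$ whether $A_w$ is $b$-thin at $x$.

Suppose that the indices $w$ are tuples of a fixed length, and let $b$ denote the last entry of $w$. We say that $w$ \emph{acts at} $x$ if $x\in A_w$ and $A_w$ is $b$-thin at $x$.

\begin{lemma}\label{lem:count}{\rm (Counting)}
Let $u<\rho$.
\begin{enumerate}
\item A local set $Z$ is null if it has an injection into $u$ whose value at $x$ is computable from $(x,T_x)$.
\item For a local family $\{A_w\}$, the set of points at which some $w<u$ acts is null.
\end{enumerate}
\end{lemma}
\bprf
\ref{lem:count}.1. The position of $x$ in $Z$ is computable from $x$. So the map from the values of the injection to these positions is $\Sigma_2$. If $Z$ had order type $\geq\rho$, we would obtain a $\Sigma_2$-map from a subset of $u$ onto $\rho$. Composing with $f$ would contradict the minimality of $\rho$.

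\noindent
\ref{lem:count}.2. The set is local. Send $x$ to the least $w$ acting at $x$, paired with the order type of $\{y\in A_w:y<x,\ b\in I_y\}$. This is an injection into $u\times u$, and \ref{lem:count}.1 applies.
\eprf

Call a set $A$ \emph{trivial} if for every r.e.\ set $B$ there is an r.e.\ set $B'$ with $A\cap B'=A\setminus B$. Subsets of trivial sets are trivial.

\begin{lemma}\label{lem:trivial}
A finite Boolean combination $A\subset P$ of open sets is null iff it is trivial.
\end{lemma}
\bprf
Choose names for the open sets involved. Let $Z$ be the null set of points $x$ such that one of these names is missing from $I_x$. Then $A^+=A\cup Z$ and $A^-=A\setminus Z$ are local.

Suppose that $A$ is null. Choose $y$ such that $\{x\in A^+:x\geq y\}$ has order type $<\rho$. For $x\geq y$ let $o(x)$ be the order type of $A^+\cap[y,x)$, which is computable from $x$. Given an r.e.\ set $B$, the set
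\[
K=\{o(x):x\in A^+\cap B,\ x\geq y\}
\]
is a bounded $\Sigma_2$-subset of $\rho$, and so is $\alpha$-finite. For $x\in A^+$ with $x\geq y$ we have $x\notin B\Leftrightarrow o(x)\notin K$. Below $y$ use Proposition \ref{prp:null}.3. Thus $A^+$ is trivial, and so is $A$.

Conversely suppose that $A$ is trivial. By recursion on points $x$, let $e_x$ be the least element of $I_x$, if any, which differs from $e_y$ for all $y\in A^-$ below $x$. This is computable from $x$. So $B=\{x:e_x\mbox{ exists and }e_x(x)=1\}$ is open. Let $e$ name an open set $B'$ with $A\cap B'=A\setminus B$. No $x\in A^-$ has $e_x=e$, since that would give $x\in B\Leftrightarrow x\in B'$. Hence $x\mapsto e_x$ maps $\{x\in A^-:e\in I_x\}$ injectively into $e$. By Counting \ref{lem:count}.1 and Proposition \ref{prp:null}.2, $A$ is null.
\eprf

\begin{definition}\label{df:Delta}
{\rm Let $S$ be an open local set.
\begin{enumerate}
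\item $\Delta(S)$ is the field of all $X\subset S$ such that each of $X$ and $S\setminus X$ differs from an open set by a null set. Put $\Delta:=\Delta(P)$.
\item $A\perp A'$ iff there is a $D\in\Delta$ such that $A\leq D$ and $D\cap A'$ is null.
\item A set is \emph{dense} if its intersection with each positive $D\in\Delta$ is positive.
\item A \emph{code} is a pair $d=(e,b)$ of ordinals $<\rho$, and $d(x)$ stands for $e(x)$. The code is \emph{$S$-plausible at $x$} if $e\in I_x$ and $\{y\in S:e\mbox{ is undefined at }y\}$ is $b$-thin at $x$.
\item $d$ is an \emph{$S$-code for} $X\subset S$ if it is $S$-plausible at almost all points, and for almost all $x\in S$ we have $d(x)=1$ when $x\in X$ and $d(x)=0$ when $x\notin X$.
\end{enumerate}}
\end{definition}

The $S$-plausible codes at $x$ form an $\alpha$-finite set computable from $x$. Every $P$-plausible code is $S$-plausible.

\begin{proposition}\label{prp:codes}
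\begin{enumerate}
\item Every $X\in\Delta(S)$ has an $S$-code.
\item Let $u<\rho$. For almost all $x\in S$, every code $<u$ that is $S$-plausible at $x$ is defined at $x$.
\item If $H,H'$ are closed and $H\cap H'$ is null, then $H\perp H'$.
\end{enumerate}
\end{proposition}
\bprf
Recall the reduction property: r.e.\ sets $B,B'$ have disjoint r.e.\ subsets with the same union.

\noindent
\ref{prp:codes}.1. Apply reduction to r.e.\ sets representing $X$ and $S\setminus X$, and let $e$ name the resulting partial function into $2$. It is defined and correct at almost all points of $S$. Choose $b$ by Proposition \ref{prp:null}.4.

\noindent
\ref{prp:codes}.2. Use Counting \ref{lem:count}.2 with $A_{(e,b)}=\{y\in S:e\mbox{ is undefined at }y\}$.

\noindent
\ref{prp:codes}.3. Apply reduction to $P\setminus H$ and $P\setminus H'$, and let $D$ be the part contained in $P\setminus H'$.
\eprf

\section{Hull controlled requirements}\label{sect:requirements}

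In this section four families of sets are constructed, each by recursion on points. A requirement asks that a certain set be positive. It is \emph{pending} at $x$ as long as the set is thin at $x$, for the bound which the requirement carries. The pending requirements will form an $\alpha$-finite set computable from $x$, and membership of $x$ will be decided from this set and $T_x$. Since $x$ lists its predecessors $y$ together with $T_y$, $\Sigma_1$-recursion shows that the resulting families are local.

To see that a set is open we use the following observation. A condition on $x$ is r.e.\ if it is built from conditions decidable from $x$ and from r.e.\ conditions such as $d(x)=i$, by means of $\land$, $\lor$ and quantifiers over $\alpha$-finite sets computable from $x$.

\subsection{Dense sets}

\begin{lemma}\label{lem:dense}{\rm (Splitting)}
Let $S$ be open and local, and $1\leq N<\omega$. There are pairwise disjoint open local sets $V_0,\ldots,V_{N-1}\subset S$, and a function $r:V\to\rho$ on their union $V$ which is computable from $x\in V$, such that:
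\begin{enumerate}
\item For $x\in V$, every code $\leq r(x)$ that is $S$-plausible at $x$ is defined at $x$.
\item $\{x\in V:r(x)<u\}$ is null for each $u<\rho$.
\item $X\cap V_n$ is positive for each positive $X\in\Delta(S)$ and each $n<N$.
\end{enumerate}
\end{lemma}
\bprf
For $w=(d,n,b)$ with $n<N$, let $A_w=\{y\in V_n:d(y)=1\}$. Call $w$ pending at $x$ if $d$ is $S$-plausible at $x$ and $A_w$ is $b$-thin at $x$. Put $x\in S$ into $V_n$, with $r(x)=w$, if $w=(d,n,b)$ is pending and
\begin{itemize}
\item $d(x)=1$,
\item $d'(x)=0$ for each pending $(d',n',b')<w$, and
\item each $S$-plausible code $\leq w$ is defined at $x$.
\end{itemize}
At most one $w$ qualifies, and the condition is r.e. Assertion 1 is immediate. Since $r(x)$ acts at $x$, Counting \ref{lem:count}.2 gives assertion 2.

For assertion 3, let $X\in\Delta(S)$ and suppose that $X\cap V_n$ is null. Take an $S$-code $d$ for $X$ and a name $b$ such that $\{y\in V_n:d(y)=1\}$ is $b$-thin. Then $w=(d,n,b)$ is pending at almost all points. By Proposition \ref{prp:codes}.2, almost every $x\in X$ belongs to $V$ and has $r(x)\leq w$. So $X$ is null by assertion 2.
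\eprf

Fix $N$. Apply Splitting to $S=P$, obtaining dense sets $V_0,\ldots,V_{N-1}$. Put
\[
U:=\bigcup_{n<N}V_n,\qquad \Gamma:=\Delta(U).
\]
Apply Splitting again, to $S=U$ and with a single piece. Let $U'\subset U$ be this piece. \emph{In what follows $r$ denotes the function on $U'$ given by the second application.}

Fix also a finite list $Y_j$ $(j<J)$ of sets, each the union of a nonempty collection of the $V_n$. Each $Y_j$ is dense, and both $Y_j$ and $U\setminus Y_j$ are open.

\subsection{Cores and probes}

An \emph{index of colour $j$} is a pair $c=(d,j)$, where $d$ is a code and $j<J$. It is \emph{present} at $x$ if $d$ is $P$-plausible at $x$. The letter $\C$ ranges over $\alpha$-finite sets of indices which are bounded in $\rho$. For families $H_c$ and $G_c$ we write $H_\C=\bigcup_{c\in\C}H_c$ and $G_\C=\bigcup_{c\in\C}G_c$.

\begin{lemma}\label{lem:cores}{\rm (Cores)}
There is a local, uniformly closed family $\{H_c\}$ such that $c$ is present at each point of $H_c$, and:
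\begin{enumerate}
\item If $d$ is a $P$-code for a positive $D\in\Delta$, then $H_{(d,j)}$ is positive and $H_{(d,j)}\leq D$.
\item If $c\notin\C$, then $H_c\perp H_\C$.
\end{enumerate}
\end{lemma}
\bprf
For $w=(c,b)$ with $c=(d,j)$, let $A_w=H_c$, and call $d$ the code of $w$. Call $w$ pending at $x$ if $c$ is present at $x$ and $H_c$ is $b$-thin at $x$. Put $x$ into $H_c$ if there is a pending $w=(c,b)$ such that
\begin{itemize}
\item it is not the case that $d(x)=0$, and
\item no pending $w'<w$ has a code with value $1$ at $x$.
\end{itemize}
The negation of this condition is r.e.\ uniformly in $c$. In particular each $H_\C$ is closed.

\noindent
\ref{lem:cores}.1. Clearly $H_c\leq D$ for $c=(d,j)$. If $H_c$ is null, then some $w=(c,b)$ is pending at almost all points. For almost every $x\in D$ there is therefore a least pending $w'$ whose code has value $1$ at $x$, and $w'\leq w$. This $w'$ acts at $x$. So $D$ is null by Counting \ref{lem:count}.2, a contradiction.

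\noindent
\ref{lem:cores}.2. Let $x\in H_c\cap H_{c'}$ with $c'\in\C$, and consider the smaller of the two witnessing requirements. Its code is $P$-plausible at $x$, and has neither value $0$ nor value $1$ there. The codes occurring in $\C\cup\{c\}$ are bounded in $\rho$. Hence $H_c\cap H_\C$ is null by Proposition \ref{prp:codes}.2, and Proposition \ref{prp:codes}.3 applies.
\eprf

Next we place over each core a subset of $Y_j$ that is large enough to detect members of $\Gamma$.

\begin{lemma}\label{lem:probes}{\rm (Lifting)}
There is a local family $\{G_c\}$ such that $G_c\subset U'\cap Y_j$ for $c$ of colour $j$, both $G_c$ and $U'\setminus G_c$ are open uniformly in $c$, and:
\begin{enumerate}
\item If $D\in\Delta$ and $D\cap H_\C$ is null, then $D\cap G_\C$ is null.
\item If all members of $\C$ have colour $j$, $X\in\Gamma$ and $X\cap G_\C$ is null, then $X\cap Y_j\perp H_\C$.
\end{enumerate}
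\end{lemma}
\bprf
An \emph{obstacle for $c$ at $x$} is a pair $o=(d,b)$ such that $d$ is $P$-plausible at $x$, the set $\{y\in H_c:d(y)=1\}$ is $b$-thin at $x$, and $d(x)=1$. Here $d$ need not be the code occurring in $c$.

For $w=(c,d,b)$ let $A_w=\{y\in G_c:d(y)=1\}$. Call $w$ pending at $x$ if $c$ is present at $x$, $d$ is $U$-plausible at $x$, and $A_w$ is $b$-thin at $x$. For $c$ of colour $j$, put $x\in U'\cap Y_j$ into $G_c$ if there is a pending $w=(c,d,b)\leq r(x)$ such that $d(x)=1$ and no $o<w$ is an obstacle for $c$ at $x$. Such a $w$ acts at $x$.

Every code whose value is consulted here is $U$-plausible and at most $r(x)$. So it is defined at $x$ by Splitting \ref{lem:dense}.1. Hence $G_c$ and $U'\setminus G_c$ are uniformly open.

\medskip\noindent
\ref{lem:probes}.1. Take a $P$-code $d$ for $D$ and a name $b$ such that $\{y\in H_\C:d(y)=1\}$ is $b$-thin. At almost every $x\in D$, the pair $o=(d,b)$ is an obstacle for all $c\in\C$ simultaneously. If such an $x$ lies in $G_\C$, then some $w\leq o$ acts at $x$. These points form a null set by Counting \ref{lem:count}.2.

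\medskip\noindent
\ref{lem:probes}.2. Take a $U$-code $d$ for $X$ and a name $b$ such that $\{y\in G_\C:d(y)=1\}$ is $b$-thin. Choose $u<\rho$ above all $(c,d,b)$ with $c\in\C$. Let $O$ be the set of points $x$ such that every $c\in\C$ present at $x$ has an obstacle $o<u$ at $x$.

The set $O$ is open. By Proposition \ref{prp:codes}.2, at almost all points the absence of an obstacle $<u$ is witnessed by convergent computations. So $O\in\Delta$.

Suppose that $x\in O\cap H_c$ with $c\in\C$. Then $c$ is present at $x$, and so has an obstacle $(d',b')<u$. Thus $(c,d',b')$ acts at $x$ for the local family given by $\{y\in H_c:d'(y)=1\}$. These triples are bounded in $\rho$. By Counting \ref{lem:count}.2, $O\cap H_\C$ is null.

Finally, for almost every $x\in X\cap Y_j\cap U'$ we have $r(x)\geq u$, $d(x)=1$ and $x\notin G_\C$, and $(c,d,b)$ is pending at $x$ for each $c\in\C$ present there. By the definition of $G_c$, each such $c$ has an obstacle $<u$, that is, $x\in O$. So the set $(X\cap Y_j)\setminus O$, which belongs to $\Gamma$, has null intersection with $U'$. By Splitting \ref{lem:dense}.3 it is null. Hence $X\cap Y_j\leq O$.
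\eprf

The bounded unions $G_{<u}=\bigcup_{c<u}G_c$ can be recognized with a single parameter.

\begin{lemma}\label{lem:cover}{\rm (Covering)}
There is an open set $W$ such that, for every open $G\subset U'$,
\[
G\cap W\mbox{ is null}\ \Leftrightarrow\ \exists u<\rho\,(G\leq G_{<u}).
\]
\end{lemma}
\bprf
For $w=(e,b)$ let $A_w=\{y\in W:e(y)=1\}$. Call $w$ pending at $x$ if $e\in I_x$ and $A_w$ is $b$-thin at $x$. Put $x\in U'$ into $W$ if there is a pending $w=(e,b)$ such that $e(x)=1$ and $x\notin G_c$ for all $c<w$. This is an r.e.\ condition, since the sets $U'\setminus G_c$ are uniformly open.

At each point of $W\cap G_{<u}$ some $w<u$ acts. So this set is null by Counting \ref{lem:count}.2. Conversely, suppose that $G\cap W$ is null, and let $e$ name $G$. Then some $w=(e,b)$ is pending at almost all points. Almost every $x\in G$ has $e(x)=1$ and lies outside $W$, and therefore lies in $G_{<w}$.
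\eprf

\subsection{Definability of finite families}

A \emph{probe} is an open set $G\subset U'$ such that $G\cap W$ is null. For $X\in\Gamma$ and $D\in\Delta$ let $\Phi_W(X,D)$ be the statement
\begin{equation}\label{eq:Phi}
\begin{array}{l}
\mbox{there is a positive probe $G\leq D$ such that}\\
\mbox{$G\perp G'\setminus X$ for every probe $G'$.}
\end{array}
\end{equation}
The form of this statement does not depend on $N$ or $J$.

\begin{theorem}\label{th:def}{\rm (Definability)}
$\Phi_W(X,D)$ holds iff there are $j<J$ and a positive $D'\in\Delta$ such that $D'\leq D$ and $D'\cap Y_j\leq X$.
\end{theorem}
\bprf
Suppose first that $j$ and $D'$ are given. Let $d$ be a $P$-code for $D'$, and $c=(d,j)$. We show that $G=G_c$ witnesses (\ref{eq:Phi}). It is a probe by Covering \ref{lem:cover}. We have $H_c\leq D'$, so Lifting \ref{lem:probes}.1 gives $G_c\leq D'$. If $G_c$ were null, then Lifting \ref{lem:probes}.2, applied to the set $U\in\Gamma$, would give $Y_j\perp H_c$. This is impossible, because $Y_j$ is dense and $H_c$ is positive.

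Let $G'$ be a probe, say $G'\leq G_{<u}$. Let $\C$ be the set of indices $<u$ of colour other than $j$. Then $G'\leq G_\C\cup Y_j$. By Cores \ref{lem:cores}.2 there is a $D''\in\Delta$ such that $H_c\leq D''$ and $D''\cap H_\C$ is null. By Lifting \ref{lem:probes}.1, $G_c\leq D''$ and $D''\cap G_\C$ is null. Hence $G_c\leq D'\cap D''$ and
\[
D'\cap D''\cap G'\ \leq\ D'\cap Y_j\ \leq\ X.
\]
This shows that $G_c\perp G'\setminus X$.

Conversely let $G$ witness (\ref{eq:Phi}), with $G\leq G_{<u}$. There are only finitely many colours. So for some $j$ the set $G\cap G_\C$ is positive, where $\C$ is now the set of indices $<u$ of colour $j$. Since $G_\C$ is a probe, there is a $D_1\in\Delta$ with $G\leq D_1$ and $D_1\cap G_\C\leq X$.

The set $X'=(D_1\cap U)\setminus X$ belongs to $\Gamma$, and $X'\cap G_\C$ is null. By Lifting \ref{lem:probes}.2 there is an $O\in\Delta$ such that $X'\cap Y_j\leq O$ and $O\cap H_\C$ is null. By Lifting \ref{lem:probes}.1, $O\cap G_\C$ is null. Put $D'=(D\cap D_1)\setminus O$. Then $G\cap G_\C\leq D'$, so $D'$ is positive, and $D'\cap Y_j\leq X$.
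\eprf

\section{Proof of Theorem \ref{th:main}}\label{sect:proof}

We first define the translation. Consider an arbitrary tuple
\[
\vec p=(P_+,P_-,U,U',W_0,W_1)
\]
of r.e.\ sets. Put $P=P_+\setminus P_-$, and read each r.e.\ set as its intersection with $P$. Repeat the definitions of $\leq$, $\Delta$, $\Gamma$, $\perp$, probes and $\Phi_{W_i}$ with `trivial' in place of `null', and with all set variables ranging over r.e.\ sets. Probes and members of $\Gamma$ are represented by intersections of r.e.\ sets with $U'$ and $U$, respectively. An equation between Boolean combinations of r.e.\ sets amounts to finitely many inclusions between intersections and unions. So all these notions are first-order definable in $\E(\alpha)$ from $\vec p$, by formulas independent of $\alpha$.

A \emph{condition} is an r.e.\ set representing a nontrivial member of $\Delta$. Conditions are ordered by inclusion. Take the language without equality with predicates $\preceq$, $Q_0$, $Q_1$, and let its variables range over the r.e.\ sets representing members of $\Gamma$. The empty set is always one of these. To the atomic formulas assign the following properties of a condition $D$:
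\[
\begin{array}{lcl}
X\preceq X' &:& D\cap X\leq X',\\
Q_0(X) &:& \Phi_{W_0}(X,D),\\
Q_1(X,X') &:& \Phi_{W_1}(X\cup X',D).
\end{array}
\]
A condition \emph{forces} an atomic formula if the conditions with the corresponding property are dense below it. Forcing is extended to $\lnot$, $\land$ and $\forall$ by the usual clauses. For each formula it is first-order definable from $\vec p$, effectively in the formula. Whatever $\vec p$ may be, this gives a model with truth values in the regular open algebra of the conditions. Therefore every condition forces every logically valid sentence.

Put
\begin{align*}
\mathrm{Vert}(X)&:\Leftrightarrow Q_0(X)\land\forall X'\,(Q_0(X')\land X'\preceq X\to X\preceq X'),\\
X\sim X'&:\Leftrightarrow X\preceq X'\land X'\preceq X.
\end{align*}
For a sentence $\sigma$ about graphs, let $\sigma^\circ$ say: if $\sim$ is a congruence on $(\mathrm{Vert},Q_1)$ and the quotient is a graph, then this graph satisfies $\sigma$. Let $\sigma^*$ say that for all $\vec p$, every condition forces $\sigma^\circ$.

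\medskip\noindent
\ref{th:main}.1. If $\sigma$ is true in all graphs, then $\sigma^\circ$ is logically valid. Hence $\E(\alpha)\models\sigma^*$.

\medskip\noindent
\ref{th:main}.2. Let $\sigma$ be false in a graph with vertex set $N<\omega$. Choose $P_+$ and $P_-$ so that their difference is the set of points, by Lemma \ref{lem:points}. Let $V_n$ $(n<N)$, $U$ and $U'$ be as in section \ref{sect:requirements}. Let $W_0$ be given by Covering \ref{lem:cover} for the list of all $V_n$. Let $W_1$ be given by the same lemma for the list of all $V_k\cup V_l$ such that $\{k,l\}$ is an edge.

By Lemma \ref{lem:trivial}, `trivial' and `null' agree on all sets occurring in the translation. Every member of $\Delta$ or $\Gamma$ differs from an open member by a null set. So the translated notions have the meanings given to them in sections \ref{sect:algebra} and \ref{sect:requirements}. Conditions exist, since $P$ is positive. If $D'\leq D$ are conditions, then $D'\cap D$ is a condition included in $D$ and almost equal to $D'$.

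Let $\mathbf g$ be a generic filter on the conditions. In the structure determined by $\mathbf g$ we have $X\preceq X'$ iff $D\cap X\leq X'$ for some $D\in\mathbf g$. By Definability \ref{th:def},
\begin{align*}
Q_0(X)&\Leftrightarrow V_n\preceq X\mbox{ for some }n<N,\\
Q_1(X,X')&\Leftrightarrow V_k\cup V_l\preceq X\cup X'\mbox{ for some edge }\{k,l\}.
\end{align*}
The $V_n$ are dense and pairwise disjoint. Hence $V_k\preceq V_n\cup V_m$ iff $k\in\{n,m\}$. It follows that $\mathrm{Vert}(X)$ holds iff $X\sim V_n$ for some $n$, that this $n$ is unique, and that $Q_1(V_n,V_m)$ holds iff $\{n,m\}$ is an edge. Thus the quotient of $(\mathrm{Vert},Q_1)$ by $\sim$ is the given graph, and $\sigma^\circ$ is false in the structure. So no condition in $\mathbf g$ forces $\sigma^\circ$, and $\E(\alpha)\not\models\sigma^*$.

\medskip\noindent
\ref{th:main}.3. Let $\mathcal J$ be an ideal of small sets. The formula for triviality has the same meaning in $\E(\alpha)/\mathcal J$ as in $\E(\alpha)$. Indeed, if $A\cap B'$ and $A\setminus B$ agree outside some $s\in\mathcal J$, then $(B'\setminus s)\cup(s\setminus B)$ is r.e.\ and its intersection with $A$ is exactly $A\setminus B$.

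The only change in the translation is therefore that conditions are ordered by inclusion modulo $\mathcal J$. This is still a preorder, so the proof of \ref{th:main}.1 applies. Members of $\mathcal J$ are trivial, and hence meet the set of points in null sets. For the parameters used in \ref{th:main}.2 the new preorder thus lies between $\subset$ and $\leq$, and that proof applies as well. This proves Theorem \ref{th:main}.

\end{document}
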